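\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\U}{\mathcal U}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Funk transforms with convex centers]{Injectivity of Funk transforms with convex centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the transform which integrates a function on the unit sphere in $\mathbb R^n$, $n\ge3$, over the sections by the supporting hyperplanes of a convex body $C$ lying inside the sphere. We prove that for every $C$ and almost every dilate of it this transform is injective on continuous functions, and its inversion is H\"older stable. No smoothness or symmetry of $C$ is assumed. For $n\ge4$ only countably many dilates are non-injective. On the other hand, for every $C$, Lipschitz stability fails for a residual set of dilates, with any loss of derivatives. As an application, the Barker--Larman problem has a positive local answer at the ball, for almost every dilate of an arbitrary inner body. The proof uses the wave equation for spherical means and complex values of the dilation parameter.
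\end{abstract}

\maketitle

\section{Introduction}

The hyperplane sections of the sphere $S^{n-1}\subset\mathbb R^n$ depend on $n$ parameters, one more than the dimension of the sphere. A basic problem of spherical tomography is to decide which $(n-1)$-parameter families of sections determine a function by its integrals. Such a family typically consists of the tangent hyperplanes to an envelope, which we regard as its \emph{center}. For centers inside the sphere, two cases have been studied in depth.

The first is that of a point. The origin gives the transform of Funk \cite{Fu}, whose kernel is the space of odd functions. Any other interior point gives a kernel of the same size \cite{Q,AR}, but two interior points together determine the function \cite{AR}. Agranovsky \cite{A} found all injective pairs of points, interior or exterior, by means of a billiard-like dynamics on the sphere.

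The second is that of a concentric ball of radius $t$. By a theorem of Schneider \cite{Sch}, a companion of Ungar's ``freak theorem'' \cite{U}, injectivity fails exactly when $t$ is a zero of one of the corresponding Gegenbauer polynomials; see also \cite{BZ,Ru22}. These zeros form a countable dense set. Inversion for the other radii leads to small denominators, studied by Rubin \cite{Ru00}.

Both theories rest on a group, the automorphisms of the ball in the first case and the rotations in the second. A general convex center has no symmetries. It also has mirror points, that is, pairs of points of one section whose singularities can cancel in the data (see \cite{WQ} for the Euclidean analogue). Hence the usual reduction to an elliptic operator is not available. Palamodov's inversion formula for ellipsoidal envelopes \cite{P} assumes a non-collinearity condition which excludes mirror points, and so does not cover the whole sphere around an interior center.

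In this article we show that the picture known for balls largely persists for \emph{every} convex center. Injectivity and H\"older stability hold for almost all dilates of the center, and small denominators are always present.

We apply this to the problem of Barker and Larman \cite{BL}, which asks whether a convex body is determined by the volumes of its sections by the hyperplanes supporting a given inner body. For an inner ball in $\mathbb R^4$ and sections of constant volume, Haddad and Ryabogin \cite{HR} proved uniqueness among symmetric bodies of revolution, for a set of values of the volume of positive Hausdorff dimension. Haddad \cite{Ha} has given a counterexample to the unrestricted statement. We obtain local uniqueness at the ball in all dimensions $n\ge 3$, for almost every dilate of any inner body.

\section{Setting of the problem, main results and outline of the approach}

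\subsection{Basic notation}
Throughout, $n\ge3$, $\nu=(n-2)/2$, $B^n$ is the open unit ball and $S=S^{n-1}$. The symbols $\nabla$, $\dv$, $\Delta$ and $d\omega$ refer to $S$, and $\|\cdot\|$ is the norm of $L^2(S)$. If $f=\sum f_l$ is the expansion in spherical harmonics, then $\|f\|_{H^s}^2=\sum(1+l)^{2s}\|f_l\|^2$. We write $\lesssim$ and $\asymp$ for inequalities which hold up to constant factors.

\subsection{Setting of the problem}

\begin{definition}
A real Lipschitz function $h$ on $S$ is \emph{admissible} if for some $r<1$
\begin{equation}\label{E:adm}
h^2+|\nabla h|^2\le r^2\quad\text{almost everywhere}.
\end{equation}
For such $h$ and $f\in C(S)$ put
\[
E_h(\omega)=\{x:\langle x,\omega\rangle=h(\omega)\},\qquad
(F_hf)(\omega)=\int_{S\cap E_h(\omega)}f\,dA,\qquad \omega\in S,
\]
where $dA$ is the $(n-2)$-dimensional area.
\end{definition}

We will see in Section \ref{S:prelim} that $F_h$ extends to a bounded operator from $H^{-\nu}$ to $L^2(S)$.

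The support function $h_C$ of a compact convex set $C\subset B^n$ is admissible, because $h_C(\omega)\omega+\nabla h_C(\omega)\in C$ almost everywhere. We call $F_C=F_{h_C}$ the \emph{Funk transform with center $C$}.

\begin{example}
For $C=\{a\}$ we obtain the shifted Funk transform $F_a$. If $C$ is a segment $[a,b]$, then its supporting hyperplanes are all the hyperplanes through $a$ or $b$. Thus $F_C$ is the paired transform $(F_a,F_b)$ of \cite{A,AR}. For a concentric ball we obtain the transform of \cite{Sch}.
\end{example}

{\bf Question.} \emph{For which centers $C$ is $F_C$ injective, and how stable is its inversion?}

The case of a ball shows that one must expect a dense set of exceptions. We therefore work with increasing families. Fix real Lipschitz functions $h$ and $\varphi$ on $S$, with $\varphi>0$, and put
\begin{equation}\label{E:family}
h_t=h+t\varphi,\qquad F_t=F_{h_t},\qquad t\in I,
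\end{equation}
where $I$ is an open interval on which $h_t$ is admissible. This covers the dilates $tC$ of a convex body having the origin as an interior point ($h=0$, $\varphi=h_C$), and the parallel bodies $C+t\overline B^n$ of any compact convex set ($h=h_C$, $\varphi=1$).

\subsection{Main results}
The following theorems hold for every family \eqref{E:family}.

\begin{theorem}\label{T:inj}
For almost every $t\in I$ the transform $F_t$ is injective on $L^2(S)$, and hence on $C(S)$. If $n\ge4$, there are at most countably many exceptions.

More precisely, let $\mathcal E_s$ be the set of $t\in I$ such that $F_t$ is not injective on $H^s$.
\begin{enumerate}[\rm(i)]
\item If $s\ge\frac{4-n}2$, then $\mathcal E_s$ is at most countable.
\item If $\frac{3-n}2\le s<\frac{4-n}2$, then $\mathcal E_s$ has zero Hausdorff measure of dimension $4-n-2s$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C:generic}
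The centers $C$ for which $F_C$ is injective on $L^2(S)$ form a residual subset of the space of nonempty compact convex subsets of $B^n$ with the Hausdorff metric.
\end{corollary}

Injectivity comes with an estimate.

\begin{theorem}\label{T:stab}
For almost every $t\in I$ the following holds. If $m\ge1$ and $0<\theta<\frac m{m+n-1}$, then there is $c=c(t,m,\theta)$ such that
\begin{equation}\label{E:stab}
\|f\|_{H^{-\nu}}\le c\,\|F_tf\|^{\theta}\,\|f\|_{H^{m-\nu}}^{1-\theta},\qquad f\in H^{m-\nu}.
\end{equation}
\end{theorem}

Thus for smooth functions the H\"older exponent can be taken arbitrarily close to $1$. The exponent $1$ is not attained on any interval of parameters.

\begin{theorem}\label{T:small}
For a residual set of $t\in I$ there are no constants $c,m$ such that $\|f\|_{H^{-m}}\le c\,\|F_tf\|$ for all $f\in C^\infty(S)$.
\end{theorem}

For the nonlinear problem, put $A_{K,t}(\omega)=\vol_{n-1}(K\cap E_{h_t}(\omega))$.

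\begin{theorem}\label{T:BL}
For almost every $t\in I$ there are $\varepsilon,c>0$ with the following property. If $K$ is a star body with radial function $1+f$, where $\|f\|_{C^{3n}}\le\varepsilon$, then
\[
\|f\|_{C^1}^2\le c\,\|A_{K,t}-A_{B^n,t}\|.
\]
In particular, let $C$ be any convex body with the origin in its interior. For almost every $t>0$ with $tC\subset B^n$, the volumes of the sections by the hyperplanes supporting $tC$ determine the unit ball among all bodies which are $C^{3n}$-close to it.
\end{theorem}

\subsection{Plan of the paper and outline of the approach}
The means of $f$ over all hyperplane sections satisfy a wave equation, and \eqref{E:adm} says that the graph of $h$ is spacelike. A function in $\ker F_h$ is thus a wave which is even under the antipodal map and vanishes on that graph. Section \ref{S:prelim} contains the necessary facts on the Cauchy problem.

In Section \ref{S:layer} we stretch a thin layer under the graph of $h_t$ onto a fixed cylinder. The parameter $t$ then enters only the coefficients of a Hermitian form and can be made complex. This form is indefinite, but for $\Im t>0$ its imaginary part has a sign. In Section \ref{S:measure} we deduce that a single finite measure on the parameter line controls all approximate solutions of $F_tf=0$. The idea is borrowed from spectral averaging for self-adjoint operators (cf. \cite{SW}), and it requires no information about the dynamics of mirror points.

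Section \ref{S:proofs} contains the proofs of the main results. Section \ref{S:gen} gives a generalization and some open questions.

\section{Preliminaries}\label{S:prelim}

\subsection{The wave equation for spherical means}
Let $Z=S\times(-1,1)$, with coordinates $(\omega,p)$. Denote by $(Mf)(\omega,p)$ the mean of $f$ over the section $\langle x,\omega\rangle=p$. Then
\begin{equation}\label{E:FM}
(F_hf)(\omega)=|S^{n-2}|\,(1-h(\omega)^2)^{\nu}\,(Mf)(\omega,h(\omega)).
\end{equation}
For a spherical harmonic $Y_l$ of degree $l$ one has $MY_l=P_l(p)Y_l(\omega)$, where $P_l=C_l^\nu/C_l^\nu(1)$ is the normalized Gegenbauer polynomial. Hence, for polynomial $f$, the function $u=Mf$ solves the Darboux equation
\begin{equation}\label{E:wave}
\partial_p(a\,u_p)=b\,\Delta u,\qquad a=(1-p^2)^{\frac{n-1}2},\quad b=(1-p^2)^{\frac{n-3}2}.
\end{equation}

Let $\U$ be the space of all complex solutions of \eqref{E:wave} on $Z$ which are finite sums of terms $y(p)Y_l(\omega)$. Let $\U^\alpha$ be its completion in the norm
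\[
|u|_\alpha^2=\|u(\cdot,0)\|_{H^\alpha}^2+\|u_p(\cdot,0)\|_{H^{\alpha-1}}^2 .
\]
We call $u$ \emph{even} or \emph{odd} according to its parity under $(\omega,p)\mapsto(-\omega,-p)$. Thus $u$ is even when $u(\cdot,0)$ is even and $u_p(\cdot,0)$ is odd. Even and odd solutions are orthogonal in $\U^\alpha$. We denote the even subspace by $\U^\alpha_\ev$.

The explicit values of the Gegenbauer polynomials give $|P_l(0)|\asymp(1+l)^{-\nu}$ for even $l$ and $|P_l'(0)|\asymp(1+l)^{1-\nu}$ for odd $l$. Therefore
\begin{equation}\label{E:iso}
M:H^{\alpha-\nu}\to\U^\alpha_\ev\quad\text{is an isomorphism for every }\alpha .
\end{equation}

The bilinear Wronskian
\[
W(u,v)=\int_S(uv_p-u_pv)(\omega,0)\,d\omega
\]
puts $\U^0$ and $\U^1$ in duality:
\begin{equation}\label{E:dual}
|u|_0=\sup\{|W(u,v)|:\ |v|_1\le1\}.
\end{equation}
The parity of the Cauchy data gives at once the following fact.

\begin{lemma}\label{L:even}
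A solution $v\in\U^1$ is even if and only if $W(u,v)=0$ for all $u\in\U^1_\ev$.
\end{lemma}

\subsection{Cauchy data on an admissible graph}
For $u\in\U$ and admissible $h$, define three functions on $S$ by
\[
D_hu=u,\qquad V_hu=u_p,\qquad N_hu=a\,u_p+b\,\nabla h\cdot\nabla u,
\]
where the right-hand sides are evaluated at $p=h(\omega)$. By the chain rule, $\nabla D_hu=(\nabla u)(\cdot,h)+V_hu\,\nabla h$, and hence
\begin{equation}\label{E:N}
N_hu=\gamma\,V_hu+b(h)\nabla h\cdot\nabla D_hu,\qquad \gamma=b(h)(1-h^2-|\nabla h|^2)\asymp1 .
\end{equation}

Part (i) of the next lemma is a case of H\"ormander's theorem on Lipschitz initial surfaces \cite{Ho}. We include a proof because we need uniform constants.

\begin{lemma}\label{L:cauchy}
Let $h$ and $h'$ satisfy \eqref{E:adm}. The operators $D_h,V_h,N_h$ extend to bounded operators from $\U^1$ to $L^2(S)$, and the following statements hold. All constants depend only on $n$ and $r$.
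\begin{enumerate}[\rm(i)]
\item The map $(D_h,N_h):\U^1\to H^1\times L^2$ is an isomorphism.
\item $W(u,v)=\int_S(D_hu\,N_hv-N_hu\,D_hv)\,d\omega$ for $u,v\in\U^1$.
\item $\|D_hu-D_{h'}u\|\lesssim\|h-h'\|_\infty\,|u|_1$.
\item $\|D_hu\|\lesssim|u|_0$. If $N_hu=0$, then also $|u|_0\lesssim\|D_hu\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(J^0,J)$ be a smooth vector field on $Z$, with vertical component $J^0$. Its flux through the graph of $h$ is
\[
\Phi(h)=\int_S(J^0-J\cdot\nabla h)(\omega,h(\omega))\,d\omega .
\]
The divergence theorem gives
\begin{equation}\label{E:flux}
\Phi(h')-\Phi(h)=\int_S\int_{h(\omega)}^{h'(\omega)}(\partial_pJ^0+\dv J)\,dp\,d\omega .
\end{equation}

For a real $u\in\U$ take $J^0=\frac12(au_p^2+b|\nabla u|^2+u^2)$ and $J=-b\,u_p\nabla u$. By \eqref{E:wave},
\[
\partial_pJ^0+\dv J=-\tfrac12a'u_p^2+\tfrac12b'|\nabla u|^2+uu_p .
\]
Condition \eqref{E:adm} implies $|\nabla h|^2\le r^2(1-h^2)$, that is, $b|\nabla h|\le r\sqrt{ab}$ on the graph. So the integrand of $\Phi(h)$ is comparable to $u_p^2+|\nabla u|^2+u^2$. The same holds for $\sigma h$, $0\le\sigma\le1$, and \eqref{E:flux} yields $|\frac d{d\sigma}\Phi(\sigma h)|\lesssim\Phi(\sigma h)$. By Gronwall's inequality, $\Phi(h)\asymp\Phi(0)\asymp|u|_1^2$. In view of \eqref{E:N},
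\begin{equation}\label{E:energy}
\|D_hu\|_{H^1}+\|N_hu\|\asymp\|D_hu\|_{H^1}+\|V_hu\|\asymp|u|_1 .
\end{equation}
This gives the extensions. Statement (ii) follows from \eqref{E:flux}, because the field
\begin{equation}\label{E:current}
J^0=a(uv_p-vu_p),\qquad J=-b(u\nabla v-v\nabla u)
\end{equation}
has zero divergence. Statement (iii) follows from
\[
D_{h'}u-D_hu=(h'-h)\int_0^1V_{h+\sigma(h'-h)}u\,d\sigma,
\]
since \eqref{E:adm} is a convex condition.

To prove (i), it remains to show surjectivity. For smooth $h$ it follows from \eqref{E:energy} and the classical solvability of the Cauchy problem with smooth data on a smooth spacelike graph. In general, averaging over small rotations gives smooth $h_j$ which satisfy \eqref{E:adm} and converge to $h$ uniformly and in $H^1$. Let $v_j$ have the data $(\psi_0,\psi_1)\in H^1\times L^2$ on the graph of $h_j$. By \eqref{E:energy}, a subsequence converges weakly in $\U^1$ to some $v$. By (iii), $D_hv=\psi_0$. In particular, $D_h$ maps $\U^1$ onto $H^1$. Passing to the limit in formula (ii) for $W(v_j,u)$, $u\in\U$, we get $\int(N_hv-\psi_1)D_hu\,d\omega=0$. Hence $N_hv=\psi_1$.

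Finally, given $\psi\in L^2$, choose $v$ with $D_hv=0$ and $N_hv=\psi$. Then $|\int\psi D_hu\,d\omega|=|W(u,v)|\lesssim|u|_0\|\psi\|$, which is the first part of (iv). The second part follows from (ii) and \eqref{E:dual}.
\end{proof}

By (iv), $D_h$ extends to $\U^0$. So \eqref{E:FM} and \eqref{E:iso} extend $F_h$ to $H^{-\nu}$, with $\|F_hf\|\asymp\|D_hMf\|$. Uniform approximation by polynomials shows that this agrees with the original definition on $C(S)$. Applying the lemma to constant functions $h$, we also obtain
\begin{equation}\label{E:bulk}
\|u\|_{L^2(S\times(-r,r))}\lesssim|u|_0,\qquad \|u\|_{H^1(S\times(-r,r))}\lesssim|u|_1 .
\end{equation}

\begin{lemma}\label{L:range}
The space $D_h\U^1_\ev$ is dense in $L^2(S)$ if and only if $D_h$ is injective on $\U^1_\ev$.
\end{lemma}

\begin{proof}
For $\psi\in L^2$ let $v$ be the solution with $D_hv=0$, $N_hv=\psi$. Then $\int\psi D_hu\,d\omega=W(u,v)$. By Lemma \ref{L:even}, $\psi$ annihilates $D_h\U^1_\ev$ exactly when $v$ is even.
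\end{proof}

From now on we write $D_t,V_t,N_t$ for the operators associated with $h_t$.

\section{A layer of complex thickness}\label{S:layer}

Theorems \ref{T:inj} and \ref{T:stab} are local in $t$. Fix $t_*\in I$ and a small number $\rho>0$, to be specified in Lemma \ref{L:diss}. Shift the parameter so that $t_*=\rho/2$. We will work in the neighborhood
\[
I_0=[\rho/4,\,3\rho/4]
\]
of $t_*$. All constants are uniform in $t\in I_0$.

\subsection{The form $\ell_z$}
Let $Q=S\times(0,1)$, with coordinates $(\omega,\sigma)$, and put
\[
\mathcal Y=\{w\in H^1(Q):w(\cdot,1)=0\},\qquad \|w\|_{\mathcal Y}^2=\int_Q(|w_\sigma|^2+|\nabla w|^2).
\]
For $t\in I_0$ the map $(\omega,\sigma)\mapsto(\omega,h_{\sigma t}(\omega))$ is a bi-Lipschitz map of $Q$ onto the layer
\[
\Omega_t=\{(\omega,p):h_0(\omega)<p<h_t(\omega)\}.
\]
Denote by $R_t$ the pullback under this map. A change of variables gives
\begin{equation}\label{E:action}
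\int_{\Omega_t}\big(a\,u_p\bar v_p-b\,\nabla u\cdot\nabla\bar v\big)\,dp\,d\omega=\ell_t(R_tu,R_tv),
\end{equation}
where
\[
\ell_z(w,w')=\int_Q\Big[\frac{A}{z}\,w_\sigma\bar w'_\sigma+B\cdot(w_\sigma\nabla\bar w'+\bar w'_\sigma\nabla w)-z\,G\,\nabla w\cdot\nabla\bar w'\Big].
\]
Here the coefficients
\[
A=\frac{b(h_\tau)(1-h_\tau^2-\nabla h_\tau\cdot\nabla h_\tau)}{\varphi},\qquad B=b(h_\tau)\nabla h_\tau,\qquad G=\varphi\,b(h_\tau)
\]
are evaluated at $\tau=\sigma z$.

These coefficients are bounded holomorphic functions of $\tau$, with values in $L^\infty(S)$, in a complex neighborhood of $t_*$ which does not depend on $\rho$. For real $\tau$ they are real, and $A,G\asymp1$. So, for small $\rho$, the form $\ell_z$ is bounded and depends holomorphically on $z$ for $0<|z|<\rho$. In particular,
\begin{equation}\label{E:lip}
|(\ell_{t+i\kappa}-\ell_t)(w,w')|\lesssim\kappa\,\|w\|_{\mathcal Y}\|w'\|_{\mathcal Y},\qquad t\in I_0,\ 0<\kappa\le\rho/8 .
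\end{equation}
Let $\mathbb D^+=\{z:|z|<\rho,\ \Im z>0\}$.

\begin{lemma}\label{L:diss}
If $\rho$ is small enough, then for some $c_0>0$
\[
\Im\ell_z(w,w)\le-c_0\,\Im z\,\|w\|_{\mathcal Y}^2,\qquad z\in\mathbb D^+,\ w\in\mathcal Y .
\]
\end{lemma}

\begin{proof}
Write $z=t+i\kappa$. There are $c_1,c_2>0$, independent of $\rho$, such that $\Re A,\Re G\ge2c_1$, while the imaginary parts of $A,B,G$ are at most $c_2\kappa$ in absolute value. Let $\rho\le\min(1,c_1/2c_2)$. Then
\[
\Im\frac Az=\frac{t\Im A-\kappa\Re A}{|z|^2}\le-\frac{c_1\kappa}{|z|^2},\qquad
\Im(zG)=\kappa\Re G+t\Im G\ge c_1\kappa .
\]
The imaginary part of the middle term of the integrand is at most
\[
2c_2\kappa|w_\sigma||\nabla w|\le c_2\rho\,\kappa\big(|z|^{-2}|w_\sigma|^2+|\nabla w|^2\big).
\]
The lemma follows with $c_0=c_1/2$.
\end{proof}

\subsection{Gluing the layer to even solutions}
Consider the closed subspace
\[
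X=\{x=(u,w)\in\U^1_\ev\oplus\mathcal Y:\ w(\cdot,0)=D_0u\}
\]
and the bounded sesquilinear form on it
\[
q_z(x,x')=\int_SN_0u\,\overline{D_0u'}\,d\omega+\ell_z(w,w'),\qquad x'=(u',w').
\]
By Lemmas \ref{L:even} and \ref{L:cauchy}(ii), the first term is Hermitian. This is the only place in Sections \ref{S:layer} and \ref{S:measure} where evenness is used. Consequently
\begin{equation}\label{E:diss}
\Im q_z(x,x)\le-c_0\,\Im z\,\|w\|_{\mathcal Y}^2,\qquad z\in\mathbb D^+ .
\end{equation}

We now show that an even solution with small $D_tu$ gives an approximate null vector of $q_t$. Fix a real $\chi\in C^\infty(Z)$ which equals $0$ near $\{p\le h_0\}$ and $1$ near $\{p\ge h_{\rho/4}\}$. The vector field
\[
\Xi=a\chi_p\,\partial_p-b\,\nabla\chi\cdot\nabla
\]
is smooth and has compact support in $\Omega_{\rho/4}$. One integration by parts gives, for $t\in I_0$,
\begin{equation}\label{E:Xi}
\Big|\int_{\Omega_t}(v\,\Xi\psi-\psi\,\Xi v)\Big|\lesssim\|v\|_{L^2(\Omega_t)}\|\psi\|_{H^1(\Omega_t)},\qquad v,\psi\in H^1(\Omega_t).
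\end{equation}

\begin{lemma}\label{L:obs}
For $u\in\U^0$ and $t\in I_0$ we have $|u|_0\asymp\|R_tu\|_{L^2(Q)}$.
\end{lemma}

\begin{proof}
One inequality is contained in \eqref{E:bulk}. For the other, let $u,v\in\U$ and apply \eqref{E:flux} on $\Omega_t$ to the field \eqref{E:current} multiplied by $\chi$. We get $W(u,v)=\int_{\Omega_t}(u\,\Xi v-v\,\Xi u)$. It remains to use \eqref{E:Xi}, \eqref{E:bulk}, \eqref{E:dual} and the density of $\U$.
\end{proof}

\begin{lemma}\label{L:null}
For every $t\in I_0$ and $u\in\U^1_\ev$ there is $w=w_{t,u}\in\mathcal Y$ such that $x=(u,w)\in X$ and
\begin{gather}
\|w\|_{\mathcal Y}\lesssim|u|_1,\qquad \|w-R_tu\|_{L^2(Q)}\lesssim\|D_tu\|,\label{E:w}\\
|q_t(x,x')|\lesssim\|D_tu\|\,\|w'\|_{\mathcal Y}\quad\text{for all }x'=(u',w')\in X.\label{E:null}
\end{gather}
\end{lemma}

\begin{proof}
Let $v\in\U^1$ be the solution with $D_tv=D_tu$ and $N_tv=0$. It need not be even. By Lemma \ref{L:cauchy},
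\[
|v|_1\lesssim|u|_1,\qquad |v|_0\lesssim\|D_tu\| .
\]
Put $w=R_t(u-\chi v)$. Then $w(\cdot,1)=0$ and $w(\cdot,0)=D_0u$, so $x\in X$. The bounds \eqref{E:w} follow from \eqref{E:bulk}.

By \eqref{E:action} and Green's formula, every solution $\tilde u\in\U^1$ satisfies
\begin{equation}\label{E:green}
\ell_t(R_t\tilde u,w')=-\int_SN_0\tilde u\;\overline{w'(\cdot,0)}\,d\omega,\qquad w'\in\mathcal Y .
\end{equation}
Taking $\tilde u=u$, we get $q_t(x,x')=-\ell_t(R_t(\chi v),w')$. Write $w'=R_t\psi$. Formula \eqref{E:green} also shows that $\ell_t(R_tv,R_t(\chi\psi))=0$. Subtracting and using \eqref{E:action}, we find
\[
\ell_t(R_t(\chi v),R_t\psi)=\int_{\Omega_t}(v\,\Xi\bar\psi-\bar\psi\,\Xi v).
\]
By \eqref{E:Xi} and \eqref{E:bulk}, this is bounded by a constant times $|v|_0\|w'\|_{\mathcal Y}$. This proves \eqref{E:null}.
\end{proof}

\section{A measure on the parameter line}\label{S:measure}

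The functions $\cos\big((k+\frac12)\pi\sigma\big)Y_l(\omega)$, $k,l\ge0$, are eigenfunctions of $-\partial_\sigma^2-\Delta$. Choose among them an orthonormal basis $e_1,e_2,\dots$ of $\mathcal Y$, with eigenvalues $\lambda_j>1$. Fix $\beta>n/2$. Since $\dim Q=n$, we have $\sum\lambda_j^{-\beta}<\infty$. Put
\[
[w]^2=\sum_j\lambda_j^{-\beta}|(w,e_j)_{\mathcal Y}|^2 .
\]
Note that $\|w\|_{L^2(Q)}^2=\sum\lambda_j^{-1}|(w,e_j)_{\mathcal Y}|^2$. Hence $[\,\cdot\,]$ extends to a continuous norm on $L^2(Q)$, and by H\"older's inequality
\begin{equation}\label{E:holder}
\|w\|_{L^2(Q)}\le[w]^{1/\beta}\,\|w\|_{\mathcal Y}^{1-1/\beta}.
\end{equation}
For a finite positive measure $\mu$ on $\mathbb R$ write
\[
\mathcal P\mu(t+i\kappa)=\int\frac{\kappa\,d\mu(\tau)}{(t-\tau)^2+\kappa^2}.
\]
The following estimate is the core of the paper.

\begin{proposition}\label{P:key}
There is a finite positive measure $\mu$ on $\mathbb R$ such that
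\begin{equation}\label{E:key}
[w_{t,u}]^2\le\mathcal P\mu(t+i\kappa)\,\big(\kappa\,|u|_1^2+\kappa^{-1}\|D_tu\|^2\big)
\end{equation}
for all $t\in I_0$, $0<\kappa\le\rho/8$ and $u\in\U^1_\ev$.
\end{proposition}

\begin{proof}
\emph{Step 1: positive harmonic functions.}
Fix $j$ and define $g\in X$ by $(x,g)_X=(w,e_j)_{\mathcal Y}$ for $x=(u,w)$. For $\epsilon>0$ and $z\in\mathbb D^+$ define a bounded operator $T=T_\epsilon(z)$ on $X$ by
\[
(Tx,x')_X=q_z(x,x')-i\epsilon(x,x')_X .
\]
It is holomorphic in $z$. By \eqref{E:diss} and the Lax--Milgram lemma, it is invertible. So
\[
\pi_\epsilon(z)=\Im(T^{-1}g,g)_X
\]
is a harmonic function on $\mathbb D^+$.

Put $y=(T^*)^{-1}g=(u',w')$ and $\kappa=\Im z$. Then $(x,g)_X=(Tx,y)_X$ for all $x$, and
\[
\overline{(T^{-1}g,g)_X}=(y,g)_X=(Ty,y)_X .
\]
Hence \eqref{E:diss} gives
\begin{equation}\label{E:pi}
c_0\kappa\|w'\|_{\mathcal Y}^2+\epsilon\|y\|_X^2\le\pi_\epsilon(z)\le|(y,g)_X|\le\|w'\|_{\mathcal Y}.
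\end{equation}
In particular, $0\le\pi_\epsilon(z)\le(c_0\kappa)^{-1}$. So along some sequence $\epsilon\to0$ the functions $\pi_\epsilon$ converge locally uniformly to a harmonic function $\Pi_j$ with the same bounds.

\emph{Step 2: one coefficient.}
Let $z=t+i\kappa$ with $t$ and $\kappa$ as in the statement, and let $x=(u,w)$, where $w=w_{t,u}$. Then
\[
(w,e_j)_{\mathcal Y}=(Tx,y)_X=q_t(x,y)+(\ell_z-\ell_t)(w,w')-i\epsilon(x,y)_X .
\]
By \eqref{E:null}, \eqref{E:lip}, \eqref{E:w} and \eqref{E:pi},
\[
|(w,e_j)_{\mathcal Y}|\lesssim\big(\|D_tu\|+\kappa|u|_1\big)\Big(\frac{\pi_\epsilon(z)}\kappa\Big)^{1/2}+\|x\|_X\big(\epsilon\,\pi_\epsilon(z)\big)^{1/2},
\]
with a constant independent of $j$ and $\epsilon$. In the limit $\epsilon\to0$,
\[
|(w,e_j)_{\mathcal Y}|^2\lesssim\Pi_j(z)\big(\kappa|u|_1^2+\kappa^{-1}\|D_tu\|^2\big).
\]

\emph{Step 3: summation.}
The series $\Pi=\sum\lambda_j^{-\beta}\Pi_j$ converges locally uniformly to a nonnegative harmonic function on $\mathbb D^+$. By Step 2, inequality \eqref{E:key} holds with a constant multiple of $\Pi$ in place of $\mathcal P\mu$.

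It remains to majorize $\Pi$ on the rectangle $t\in I_0$, $0<\kappa\le\rho/8$. Let $\Psi$ map $\mathbb D^+$ conformally onto the unit disc. It extends conformally across $(-\rho,\rho)$. By Herglotz's theorem,
\[
\Pi(z)=\int_{|\zeta|=1}\frac{1-|\Psi(z)|^2}{|\zeta-\Psi(z)|^2}\,d\mu_1(\zeta)
\]
with a finite positive measure $\mu_1$. On our rectangle, $1-|\Psi(z)|^2\lesssim\kappa$. If $\zeta=\Psi(\tau)$ with $\tau\in[0,7\rho/8]$, then $|\zeta-\Psi(z)|\asymp|\tau-z|$. For the remaining $\zeta$ we have $|\zeta-\Psi(z)|\asymp1\asymp|z|$. So we may take for $\mu$ a large multiple of the sum of the unit mass at $0$ and the pullback of $\mu_1$ to $[0,7\rho/8]$.
\end{proof}

We will use two standard facts about Poisson integrals. First, by dominated convergence,
\begin{equation}\label{E:atom}
\lim_{\kappa\to0}\kappa\,\mathcal P\mu(t+i\kappa)=\mu(\{t\}).
\end{equation}
Second, let $0<d\le1$. By the Vitali covering lemma, $\mu([t-\delta,t+\delta])=O(\delta^d)$ for all $t$ outside a set of zero $d$-dimensional Hausdorff measure. For such $t$, summation over dyadic intervals gives
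\begin{equation}\label{E:growth}
\mathcal P\mu(t+i\kappa)\le c_t\,\kappa^{d-1},\qquad\kappa>0 .
\end{equation}

\section{Proofs of main results}\label{S:proofs}

\subsection{Proof of Theorem \ref{T:inj}}
Countably many intervals of the type $I_0$ cover $I$, so we may assume that $t\in I_0$. Let $f\in H^s$ and $F_tf=0$. Then $u=Mf\in\U_\ev^\alpha$, where $\alpha=s+\nu$, and $D_tu=0$.

(i) Here $\alpha\ge1$, and $w_{t,u}=R_tu$ by \eqref{E:w}. Letting $\kappa\to0$ in \eqref{E:key} and using \eqref{E:atom}, we get
\[
[R_tu]^2\le\mu(\{t\})\,|u|_1^2 .
\]
If $t$ is not one of the countably many atoms of $\mu$, then $R_tu=0$. By Lemma \ref{L:obs}, $u=0$.

(ii) Here $\frac12\le\alpha<1$. Put $d=2-2\alpha=4-n-2s$, and suppose that $t$ satisfies \eqref{E:growth}. Let $u_L$ be the part of $u$ formed by the harmonics of degree less than $L$. As $L\to\infty$,
\[
|u_L|_1=o(L^{1-\alpha}),\qquad \|D_tu_L\|=\|D_t(u-u_L)\|\lesssim|u-u_L|_0=o(L^{-\alpha}).
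\]
The first relation follows by dominated convergence, since $\alpha<1$. Apply \eqref{E:key} to $u_L$ with $\kappa=1/L$:
\[
[w_{t,u_L}]^2\le c_t\,L^{2\alpha-1}\cdot o(L^{1-2\alpha})\to0 .
\]
On the other hand, $w_{t,u_L}\to R_tu$ in $L^2(Q)$, by \eqref{E:w} and Lemma \ref{L:obs}. Hence $R_tu=0$ and $u=0$.

The statements about $L^2(S)$ are the case $s=0$. It falls under (ii) for $n=3$ and under (i) for $n\ge4$. \qed

\subsection{Proof of Corollary \ref{C:generic}}
Let $\phi_1,\phi_2,\dots$ be an orthonormal basis of $L^2(S)$. Let $\mathcal K_{j,m}$ be the set of centers $C$ such that $F_Cf=0$ for some $f$ with $\|f\|\le m$ and $(f,\phi_j)=1$. The non-injective centers form the union of these sets.

Each $\mathcal K_{j,m}$ is closed. Indeed, let $C_i\to C$, and let $f_i$ be the corresponding functions. We may assume that $f_i\to f$ weakly in $L^2$, so that $Mf_i\to Mf$ in the norm of $\U^0$. By Lemma \ref{L:cauchy}(iii) and (iv), the operators $D_{h_{C_i}}$ are uniformly bounded on $\U^0$ and converge strongly to $D_{h_C}$. Thus $F_Cf=0$, while $\|f\|\le m$ and $(f,\phi_j)=1$.

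By Theorem \ref{T:inj} applied to the bodies $C+t\overline B^n$, the set $\mathcal K_{j,m}$ has no interior points. \qed

\subsection{Proof of Theorem \ref{T:stab}}
Almost every $t\in I_0$ satisfies \eqref{E:growth} with $d=1$. Fix such a $t$, and let $0\ne u\in\U^1_\ev$. Since $t$ is not an atom of $\mu$, we have $D_tu\ne0$. As $\|D_tu\|\lesssim|u|_1$, we may take for $\kappa$ in \eqref{E:key} a small fixed multiple of $\|D_tu\|/|u|_1$. This gives
\[
[w_{t,u}]^2\lesssim\|D_tu\|\,|u|_1 ,
\]
where the constants now depend on $t$. Put $\delta=1/(2\beta)$. By Lemma \ref{L:obs}, \eqref{E:w} and \eqref{E:holder},
\begin{equation}\label{E:basic}
|u|_0\lesssim\|w_{t,u}\|_{L^2(Q)}+\|D_tu\|\lesssim\|D_tu\|^{\delta}\,|u|_1^{1-\delta}.
\end{equation}
Substituting $|u|_1\le|u|_0^{1-1/m}|u|_m^{1/m}$ and solving for $|u|_0$, we obtain
\[
|u|_0\lesssim\|D_tu\|^{\theta}\,|u|_m^{1-\theta},\qquad\theta=\frac m{m+2\beta-1}.
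\]
The same inequality holds for smaller $\theta$, because $\|D_tu\|\lesssim|u|_m$. Now let $\beta$ run through a sequence decreasing to $n/2$, and discard the union of the exceptional null sets. By \eqref{E:iso}, this proves \eqref{E:stab}. \qed

\subsection{Proof of Theorem \ref{T:small}}
For $m\in\mathbb N$ consider the set of $t\in I$ such that
\begin{equation}\label{E:Lip}
|u|_{-m}\le m\,\|D_tu\|\quad\text{for all }u\in\U^1_\ev .
\end{equation}
It is closed by Lemma \ref{L:cauchy}(iii), so it suffices to show that it contains no interval. Suppose that it contains a compact interval $I_1$ of positive length. We will derive a Riccati inequality whose solutions blow up inside $I_1$.

Take an odd number $l$. Let $e$ be the odd solution with $e(\cdot,0)=Y_l$ and $e_p(\cdot,0)=0$, where $Y_l$ is real and normalized so that $|e|_1=1$. Then $|e|_0\le1/l$. By \eqref{E:Lip}, $|W(u,e)|\le c_{l,m}\|D_tu\|$ for even $u$ and $t\in I_1$. Hence there are real functions $\psi_t$, bounded in $L^2(S)$, such that
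\[
W(u,e)=\int_S\psi_t\,D_tu\,d\omega,\qquad u\in\U^1_\ev .
\]
By Lemma \ref{L:range}, this identity determines $\psi_t$ uniquely. Together with boundedness and Lemma \ref{L:cauchy}(iii), this shows that $t\mapsto\psi_t$ is weakly continuous.

Let $v_t\in\U^1$ have the data $D_tv_t=0$, $N_tv_t=\psi_t$. Then $W(u,v_t)=W(u,e)$ for all even $u$. By Lemma \ref{L:even}, $u_t=v_t-e$ is even. Put $k(t)=W(u_t,e)$. Since $W(u_t,u_{t'})=0$ and $W(e,e)=0$,
\[
k(t)-k(t')=W(v_t,v_{t'})=\int_S\psi_{t'}\,D_{t'}v_t\,d\omega .
\]
The operators $V_{t'}$ are uniformly bounded on $\U^1$ and are continuous in $t'$ on the dense subspace $\U$. Hence they are strongly continuous. Therefore, as $t'\to t$,
\[
\frac{D_{t'}v_t}{t'-t}\to\varphi\,V_tv_t=\frac{\varphi}{\gamma}\,\psi_t\quad\text{in }L^2(S),
\]
where $\gamma$ is given by \eqref{E:N} for $h_t$. So $k$ is differentiable, and
\[
-k'(t)=\int_S\frac\varphi\gamma\,\psi_t^2\,d\omega\ge c\,|v_t|_1^2=c\,(1+|u_t|_1^2)\ge c\,(1+l^2k(t)^2).
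\]
Here $c>0$ does not depend on $l$, and we have used $|k(t)|\le|u_t|_1|e|_0$. It follows that $(\arctan lk)'\le-cl$ on $I_1$, so the length of $I_1$ is at most $\pi/(cl)$. This is false for large $l$. \qed

\subsection{Proof of Theorem \ref{T:BL}}
We pass from conditional stability of the linearization to local uniqueness in the way described in \cite{SU}. Fix $t$ as in Theorem \ref{T:stab}, and put $u=Mf$.

Given $\omega$, let $p=h_t(\omega)$ and $\varrho_0=\sqrt{1-p^2}$. For a unit vector $\eta\perp\omega$ consider the ray $y(\varrho)=p\omega+\varrho\eta$, $\varrho\ge0$. It meets $\partial K$ at the zeros of
\[
\Gamma(\varrho)=|y(\varrho)|-1-f\big(y(\varrho)/|y(\varrho)|\big).
\]
All these zeros lie in an interval $|\varrho-\varrho_0|\lesssim\|f\|_{C^0}$, on which $\Gamma'=\varrho_0+O(\|f\|_{C^1})$. So, for small $\varepsilon$, there is exactly one zero, and it equals
\[
\varrho_0+\varrho_0^{-1}f(p\omega+\varrho_0\eta)+O(\|f\|_{C^1}^2).
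\]
Integration in polar coordinates gives
\[
A_{K,t}-A_{B^n,t}=|S^{n-2}|\,\varrho_0^{\,n-3}\,D_tu+O(\|f\|_{C^1}^2).
\]

By Sobolev's embedding theorem, $\|f\|_{C^1}\lesssim\|f\|_{H^{n/2+1}}\asymp|u|_n$. Theorem \ref{T:stab} applies with $m=3n$ and $\theta=3/4$. Hence
\begin{align*}
\|f\|_{C^1}^2&\lesssim|u|_0^{4/3}|u|_{3n}^{2/3}\lesssim\|D_tu\|\,|u|_{3n}\\
&\lesssim\varepsilon\big(\|A_{K,t}-A_{B^n,t}\|+\|f\|_{C^1}^2\big).
\end{align*}
For small $\varepsilon$ the last term is absorbed by the left-hand side. \qed

\section{Generalizations and open questions}\label{S:gen}

\subsection{The Dirichlet problem for the wave equation}
Uniqueness in the Dirichlet problem for the vibrating string depends on the arithmetic of a rotation number \cite{BD,J}. Our argument gives a result of this type in higher dimensions, for boundaries of arbitrary spacelike shape.

\begin{theorem}
Let $\tilde h$ be admissible. For all but countably many $t\in I$, the only solution $u\in\U^1$ of \eqref{E:wave} which vanishes on the graphs of both $\tilde h$ and $h_t$ is $u=0$. For almost every $t$ and every $\delta\in(0,1/n)$,
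\[
|u|_0\le c(t,\delta)\,\|D_tu\|^\delta|u|_1^{1-\delta}\quad\text{whenever }D_{\tilde h}u=0 .
\]
\end{theorem}

\begin{proof}
Sections \ref{S:layer} and \ref{S:measure} use only that $\U^1_\ev$ is a closed subspace of $\U^1$, invariant under complex conjugation, on which $W$ vanishes. By Lemma \ref{L:cauchy}(ii), the subspace $\ker D_{\tilde h}$ has the same properties. So the proofs of Theorem \ref{T:inj}(i) and of \eqref{E:basic} apply to it unchanged.
\end{proof}

\subsection{Questions}
Our method does not decide whether a given center is injective, and the following questions remain open.
\begin{enumerate}[\rm(i)]
\item Is $F_C$ injective on $C(S)$ for every polytope $C$ other than a point? For segments this is true by \cite{AR}.
\item For $n=3$, is the exceptional set always countable for continuous functions? By Theorem \ref{T:inj} it is countable for $H^{1/2}$, and so for Lipschitz functions.
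\item For which convex bodies are the non-injective dilates dense, as they are for a concentric ball?
\end{enumerate}

\section{Concluding remarks}
\begin{itemize}
\item By Lemma \ref{L:range} and Theorem \ref{T:inj}(i), the range of $F_t$ is dense in $L^2(S)$ for all but countably many $t$. For these $t$ the data satisfy no $L^2$-continuous linear consistency condition.
\item Theorem \ref{T:stab} with $m=1$ shows that, for almost every $t$ and every $\epsilon>0$, polynomials $f$ of degree at most $L$, $L\ge1$, satisfy
\[
\|f\|_{H^{-\nu}}\le c(t,\epsilon)\,L^{n-1+\epsilon}\|F_tf\| .
\]
Thus least squares reconstruction in spherical harmonics has a condition number of polynomial growth. For a general center this replaces the lower bounds for Gegenbauer polynomials which are used for balls.
\end{itemize}

\end{document}
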